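# A short proof of the classification of cohomogeneity one manifolds with singly generated rational cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVito and Kennard, building on Uchida, Iwata and Frank, classified the even-dimensional simply connected closed cohomogeneity one manifolds with singly generated rational cohomology. We prove their theorem directly, including the cases they quote from Uchida and Iwata. The proof uses no rational homotopy theory and no earlier classification of cohomogeneity one manifolds.

## 1. Introduction

Cohomology has rational coefficients. Let $Q_n=SO(n+2)/(SO(2)\times SO(n))$. An action is *minimal* if no proper closed connected normal subgroup has the same orbits. Two actions are *equivalent* if they are equivariantly diffeomorphic, up to finite covers and automorphisms of the group.

**Theorem** (DeVito–Kennard [DK]). *Let $M$ be a closed simply connected manifold with $H^*(M)\cong\mathbb Q[x]/(x^{n+1})$, where $\deg x=k$. Suppose a compact Lie group $G$ acts smoothly on $M$ with cohomogeneity one.*

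1. *Either $n=1$, or $k\in\{2,4\}$, or $(k,n)=(8,2)$.*
2. *If $k$ is even, then $M$ is diffeomorphic to $S^k$, $\mathbb{CP}^n$, $\mathbb{HP}^n$, $\mathbb{OP}^2$, $Q_n$ with $n$ odd, or $G_2/SO(4)$.*
3. *If moreover $G$ is connected and the action is almost effective and minimal, then it is equivalent to a linear action or to the action of $SU(3)\subset G_2$ on $G_2/SO(4)$.*

On $\mathbb{OP}^2$, "linear" means that $G$ acts through $F_4$.

**Previous work.** Uchida [U] proved the case $k=2$, and Iwata [I1, I2] the cases $k=4$ and $(k,n)=(8,2)$. Actions on spheres and mod 2 homology spheres were studied by Wang [W2] and Asoh [A]. The proof in [DK] quotes the three papers of Uchida and Iwata. For the other cases it uses the Grove–Halperin rational model [GH], Frank's classification of primitive actions with positive Euler characteristic [F], the Kapovitch–Ziller classification [KZ], Onishchik's tables, and Hoelscher's low-dimensional classification. DeVito's sequel [D] treats odd-dimensional rational spheres and quotes [DK] in even dimensions.

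**What is new.** The statement is that of [DK]; the proof is new and uses none of the results just listed. It rests on three arguments.

- Unique factorization in equivariant cohomology gives an identity between the degrees of the invariants of $G$ and of one isotropy group (Lemma 2). This identity determines $G$ (Section 6).
- If both singular orbits are orientable and even-dimensional, a cup product forces the normal sphere of each to map onto the other. So $M$ is a projective join (Section 4).
- An orbit of codimension two identifies the principal orbit with the unit tangent bundle of the other singular orbit (Section 5).

We do not consider the second theorem of [DK], on the cohomology ring of $S^2\times\mathbb{HP}^n$.

**Reduction.** If $k$ is odd, then $x^2=0$ and $n=1$. Any cohomogeneity one action gives a minimal effective one, by passing to a connected subgroup and dividing by the kernel. So it suffices to prove (3), with $M$ as listed in (2). From now on $k=2d$, and $G$ is connected and acts almost effectively and minimally.

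## 2. Classical facts

We write $K_0$ for the identity component of $K$ and $\mathfrak k$ for its Lie algebra. We fix an invariant inner product on $\mathfrak g$.

**(F1) Group diagrams** [M; GWZ, §1]. The action is determined by its isotropy groups $H\subset K^\pm\subset G$. The manifold is the union of the disc bundles $G\times_{K^\pm}D(V_\pm)$ over the singular orbits $B_\pm=G/K^\pm$, and $K^\pm/H$ is the unit sphere $S(V_\pm)$. Since $M$ is simply connected, $k_\pm=\dim V_\pm\ge2$, so $K^\pm=K_0^\pm H$.

The complement of $B_\mp$ deformation retracts to $B_\pm$. Hence if $k_\mp\ge3$, then $B_\pm$ is simply connected and $K^\pm$ is connected. If both $k_\pm\geq 3$, then $H$ is connected too.

**(F2) Degrees** [B2]. Put $A_K=H^*(BK)=(A_{K_0})^{K/K_0}$. For connected $K$, this is a polynomial ring on generators of degrees $2d_1,\dots,2d_r$, where $r=\operatorname{rk}K$. Let $D(\mathfrak k)$ be the multiset $\{d_1,\dots,d_r\}$. It is additive over ideals, and the product of its entries is the order of the Weyl group $W(K)$. Each central $\mathbb R$ contributes a $1$. A simple ideal contributes as follows; note that $2$ occurs exactly once.

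| Type | Degrees | Type | Degrees |
|---|---|---|---|
| $A_r$ | $2,3,\dots,r+1$ | $F_4$ | $2,6,8,12$ |
| $B_r,C_r$ | $2,4,\dots,2r$ | $E_6$ | $2,5,6,8,9,12$ |
| $D_r$, $r\ge4$ | $2,4,\dots,2r-2,\ r$ | $E_7$ | $2,6,8,10,12,14,18$ |
| $G_2$ | $2,6$ | $E_8$ | $2,8,12,14,18,20,24,30$ |

If $K/H=S^{2a-1}$ with $K$ and $H$ connected, the Gysin sequence gives $A_H=A_K/(h)$, with $h\ne0$ of degree $2a$. Hence $D(\mathfrak k)=D(\mathfrak h)\sqcup\{a\}$.

We have $\chi(G/K)=0$ unless $K$ contains a maximal torus $T$ of $G$. In that case $\chi(G/K)=[N_G(T):N_K(T)]$, and $H^*(G/K)$ lies in even degrees and injects into $H^*(G/T)$. If $K$ is also connected, then $A_K\cong A_G\otimes H^*(G/K)$ additively.

A subalgebra of maximal rank is a sum of $\mathfrak t$ and root spaces. It splits along the ideals of $\mathfrak g$ and generates a closed subgroup. In $\mathfrak{su}(r+1)$ it is block diagonal. A proper one in $\mathfrak{so}(2r)$ lies in some $\mathfrak u(r)$ or $\mathfrak{so}(2p)\oplus\mathfrak{so}(2r-2p)$, $0<p<r$.

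**(F3) Homogeneous spheres** [MS, B1]. A transitive action of a compact connected group $K$ on a sphere $K/H$ is linear.

(a) On $S^{2b}$, the algebra $\mathfrak k$ acts through one simple ideal $\mathfrak s$, with isotropy algebra $\mathfrak s'$. The pair $(\mathfrak s,\mathfrak s')$ is $(\mathfrak{so}(2b+1),\mathfrak{so}(2b))$ or, for $b=3$, $(\mathfrak g_2,\mathfrak{su}(3))$. The isotropy representation is irreducible.

(b) On $S^{2a-1}$ with $a\ge2$, some simple ideal $\mathfrak l$ is transitive, with isotropy algebra $\mathfrak l'$. The pair $(\mathfrak l,\mathfrak l')$ is one of
$$(\mathfrak{su}(a),\mathfrak{su}(a-1)),\quad(\mathfrak{sp}(\tfrac a2),\mathfrak{sp}(\tfrac a2-1)),\quad(\mathfrak{so}(2a),\mathfrak{so}(2a-1)),\quad(\mathfrak{spin}(7),\mathfrak g_2),\quad(\mathfrak{spin}(9),\mathfrak{spin}(7)).$$
Thus $\mathfrak l'=0$ if $a=2$, and $\mathfrak l'$ is simple otherwise. The other ideals act by scalars, through an algebra of rank at most one. Only the first two families preserve a complex structure.

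The next two standard facts are read off from the isotropy representations, which are listed in [Z].

(c) A nonzero invariant vector field is a multiple of $v\mapsto Iv$, for a complex structure $I$.

(d) If $H\subsetneq J\subsetneq K$ and $J/H$ is connected, then $K/H\to K/J$ is a Hopf fibration over $\mathbb K=\mathbb C$, $\mathbb H$ or $\mathbb O$. The ideal complementary to $\mathfrak l$ acts trivially on the base. For $\mathbb C$ and $\mathbb H$, the action of $\mathfrak l$ is $\mathbb K$-linear. For $\mathbb O$, we have $\mathfrak l=\mathfrak{spin}(9)$, and the stabilizer of a fibre acts on it as $SO(8)$.

**(F4) Two-point homogeneous spaces** [W1]. A closed Riemannian manifold whose isometry group is transitive on unit tangent vectors is a round sphere or a standard projective space.

## 3. Three lemmas

Since $\dim G/H$ is odd, $n+1=\chi(B_+)+\chi(B_-)$. So one of $K^\pm$ has maximal rank, and the corresponding codimension is even. It follows that $\operatorname{rk}H=\operatorname{rk}G-1$, and that $K^\pm$ has maximal rank exactly when $k_\pm$ is even. There are two types of action:

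- **even type:** both $k_\pm$ are even;
- **mixed type:** $k_+=2a$ and $k_-=2b+1$, with $a,b\ge1$. Here $K^+$ is connected and $\chi(B_+)=n+1$.

**Lemma 1** (cf. [U]). *In even type, $H^*(B_\pm)=\mathbb Q[x]/(x^{m_\pm+1})$, where $m_++m_-=n-1$.*

*Proof.* By duality, $H^i(M,B_\pm)\cong H_{kn-i}(B_\mp)$, which vanishes for odd $i$. So $H^*(M)\to H^*(B_\pm)$ is onto. Now add Euler characteristics. ∎

**Lemma 2.** *In mixed type, $\mathfrak k^+\cap\mathfrak k^-=\mathfrak h$, and*
$$d(n+1)=2(a+b),\tag{1}$$
$$D(\mathfrak g)\sqcup\{d\}=D(\mathfrak k^-)\sqcup\{a,\,a+b\}.\tag{2}$$

Equation (1) is obtained in [DK] by rational homotopy theory. The description of the ring $R$ below is that of [CGHM].

*Proof.* By (F2), $A_{H_0}=A_{K^+}/(h)$ with $\deg h=2a$. This quotient map factors through $A_H$, so $H$ acts trivially on $A_{H_0}$ and $A_H=A_{H_0}$.

Let $e$ be the vertical Euler class of the $S^{2b}$-bundle $BH_0\to BK_0^-$. By Leray–Hirsch, $A_{H_0}$ is free over $A_{K_0^-}$ with basis $1,e$. Also $e^2$ is the Pontryagin class $p_b(V_-)$. As $K^-=K_0^-H$, we obtain $A_{K^-}=A_{K_0^-}$ and
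$$A_{K^+}/(h)=A_H=A_{K^-}\oplus eA_{K^-},\qquad e^2\in A_{K^-}.$$
In particular $A_{K^+}\to A_H$ does not factor through $A_{K^-}$, so $\mathfrak k^-\not\subset\mathfrak k^+$. Since $\mathfrak k^-/\mathfrak h$ is irreducible, $\mathfrak k^+\cap\mathfrak k^-=\mathfrak h$.

The Mayer–Vietoris sequence identifies the equivariant cohomology of $M$ with
$$R=\{f\in A_{K^+}: f|_H\in A_{K^-}\}.$$
Thus $A_{K^+}/R\cong eA_{K^-}$. Write $P$ for Poincaré series in a variable $q$ of degree two. Then
$$P(A_{K^+})=P(A_{K^-})\frac{1+q^b}{1-q^a},\qquad P(R)=P(A_{K^-})\frac{1+q^{a+b}}{1-q^a}.\tag{3}$$
On the other hand, $M$ has no odd cohomology. So $R$ is free over $A_G$ with basis $1,\xi,\dots,\xi^n$, where $\xi$ lifts $x$. Dividing (3) by $P(A_G)$ therefore gives
$$(1+q^b)\,P(M)=(1+q^{a+b})\,P(B_+).$$
Hence $e^{\pi i/(a+b)}$ is a root of $P(M)=(1-q^{d(n+1)})/(1-q^d)$, and so $d(n+1)\ge2(a+b)$.

Suppose the inequality is strict. Then the map $A_G[X]\to R$, $X\mapsto\xi$, is bijective in degrees up to $4(a+b)$. Lift $e$ to $E\in A_{K^+}$. The elements $h$, $g=hE$ and $u=E^2$ lie in $R$, but $E$ does not. The relation $g^2=h^2u$ has degree $4(a+b)$, so it holds between their preimages in $A_G[X]$. This ring is factorial, so $h$ divides $g$ there, and hence in $R$. As $A_{K^+}$ is a domain, $E\in R$, a contradiction. This proves (1).

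Finally, (1) and (3) give
$$P(A_G)=\frac{P(R)}{P(M)}=P(A_{K^-})\frac{1-q^d}{(1-q^a)(1-q^{a+b})},$$
which is (2). ∎

In mixed type we therefore have
$$\dim(\mathfrak k^++\mathfrak k^-)/\mathfrak h=d(n+1)-1,\qquad\dim\mathfrak g/\mathfrak h=2dn-1.\tag{4}$$

The next lemma says that the action is primitive. Other proofs are in [DK, D].

**Lemma 3.** *The subalgebras $\mathfrak k^+$ and $\mathfrak k^-$ generate $\mathfrak g$.*

*Proof.* The connected group $\Gamma$ generated by $K_0^\pm$ has maximal rank, so it is closed. It is normalized by $H$, and $K^\pm\subset\Gamma H$. This gives an equivariant map $M\to G/\Gamma H$. Since $M$ is simply connected and $G$ is connected, the map lifts to an equivariant map $\pi:M\to G/\Gamma$. In particular $K^\pm\subset\Gamma$.

Suppose $\Gamma\ne G$, and let $\mu$ be the top class of $G/\Gamma$. By (F2), $\pi^*\mu$ is nonzero on each singular orbit of even codimension. So it is a nonzero multiple of some $x^j$, with $kj=\dim G/\Gamma$. Since $\mu^2=0$, we have $2j\ge n+1$.

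In even type, $j\le m_\pm$, which contradicts $m_++m_-=n-1$. In mixed type, $\dim\Gamma/H=k(n-j)-1\le d(n-1)-1$, which contradicts (4). ∎

By Lemma 3 and (4):

$(*)$ *In mixed type with $n\ge2$, the subspace $\mathfrak k^++\mathfrak k^-$ is not a subalgebra.*

## 4. Joins

### 4.1. Mixed type with $n=1$

By (4), $\mathfrak g=\mathfrak k^++\mathfrak k^-$. As $\mathfrak k^+\cap\mathfrak k^-=\mathfrak h$, the orbit map $K^-/H\to B_+$ is a covering. It is a diffeomorphism because $B_+$ is simply connected. Thus $K^+\cap K^-=H$ and $G=K^+K^-$.

So both $B_\pm=K^\mp/H$ are spheres. By (F3) they are the unit spheres of representations $U_\pm$ of $G$. The diagram is that of $S(U_+\oplus U_-)$.

### 4.2. Even type with both $B_\pm$ orientable

By Lemma 1, $\dim B_\pm=km_\pm$ and $k_\mp=k(m_\pm+1)$.

Suppose one orbit, say $B_+$, is a point. Then $G/H=S(V_+)\to B_-$ is constant or a Hopf fibration, by (F3d). The diagram is that of a linear action with a fixed point on a sphere or a projective space.

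Now let both $m_\pm\ge1$. Then $k_\pm\ge4$, so all the groups are connected.

*Claim: the orbit map $f:K^-/H\to B_+$ is onto.* Put $m=m_+$. Extending one normal disc of $B_-$ until it reaches $B_+$ gives a subspace $Y=B_+\cup_fD^{k(m+1)}$ of $M$. The class $x^{m+1}\neq0$ vanishes on $B_+$, so it is a nonzero multiple of the Thom class of $B_-$. Hence $x^{m+1}|_Y\ne0$.

If $f$ missed a point $p$, it would miss an open ball $U\subset B_+$ around $p$. Then $x$ vanishes on $U$, and $x^m$ vanishes on $Y\setminus p$ because $H^{km}(Y\setminus p)=0$. These two open sets cover $Y$, so $x^{m+1}|_Y=0$. This proves the claim.

Put $J=K^+\cap K^-$. By the claim, $G/J=B_+\times B_-$. So $J$ is connected and of maximal rank, and $\dim J/H=k-1$. By (F3d), the maps $S(V_\pm)\to K^\pm/J=B_\mp$ are Hopf fibrations with fibre $J/H=S^{k-1}\subset\mathbb K$.

Write $\mathfrak k^\pm=\mathfrak j\oplus\mathfrak m_\pm$ orthogonally. The $\mathfrak m_\pm$ are sums of root spaces with no root in common, so $\mathfrak m_\mp=(\mathfrak k^\pm)^\perp$. Hence
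$$[\mathfrak m_+,\mathfrak m_-]\subset\mathfrak m_+\cap\mathfrak m_-=0.$$
So $\mathfrak m_+$ and $\mathfrak m_-$ generate commuting ideals of $\mathfrak g$. By (F3d), these are the simple ideals $\mathfrak l_\pm\subset\mathfrak k^\pm$ that are transitive on $S(V_\pm)$. Thus $\mathfrak g=\mathfrak l_++\mathfrak l_-+\mathfrak h$. By minimality, up to a finite cover,
$$G=L_+\times L_-,\quad J=J_+\times J_-,\quad K^+=L_+\times J_-,\quad K^-=J_+\times L_-.$$

The groups $J_\pm$ commute, and both are transitive on $J/H$. Since $SO(8)$ commutes with no transitive action on $S^7$, we have $\mathbb K=\mathbb C$ or $\mathbb H$.

Let $v_\pm\in S(V_\pm)$ be the base points. Then $J_\pm$ is the stabilizer in $L_\pm$ of the line $v_\pm\mathbb K$. It acts on this line by a surjection $\rho_\pm:J_\pm\to S^{k-1}$ with kernel $H\cap J_\pm$. As $H$ projects onto both $J_\pm$, it is the preimage under $\rho_+\times\rho_-$ of the graph of an automorphism of $S^{k-1}$. This automorphism extends to $\mathbb K$. Twisting the scalars on $V_-$ by it, we may assume
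$$H=\{(g_+,g_-)\in J:\rho_+(g_+)=\rho_-(g_-)\}.$$
This is the diagram of the projective space $P_{\mathbb K}(V_+\oplus V_-)$ along the curve $[v_+\cos t:v_-\sin t]$.

## 5. An orbit of codimension two

This section treats two cases:

- even type with a non-orientable orbit, say $B_-$;
- mixed type with $n\ge2$ and $a=1$.

In both cases $k_+=2$; in the first, this follows from (F1).

### 5.1. The case $k_-=2$

Here $\mathfrak h$ is an ideal of both $\mathfrak k^\pm$, hence of $\mathfrak g$ by Lemma 3. So $\mathfrak h=0$ and $G$ has rank one. As $B_-$ is non-orientable, we may take $G=Sp(1)$, with $K^-$ the normalizer of $K_0^-=\{e^{i\theta}\}$.

By van Kampen's theorem, $H=\pi_1(G/H)$ is generated by $H\cap K_0^+$ and $H\cap K_0^-$. So $H\cap K_0^+$ contains an element of $K^-\setminus K_0^-$. After conjugation this element is $j$, and then $K_0^+=\{e^{j\theta}\}$.

Since $H$ normalizes both circles, it is $\langle j\rangle$ or $\langle i,j\rangle$, and $K^\pm=K_0^\pm H$. These are the diagrams of the linear actions of $SO(3)$ on $\mathbb{CP}^2$ and on $S^4\subset\operatorname{Sym}^2_0\mathbb R^3$.

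### 5.2. The case $k_-\ge3$

Now $K^+$ is connected, and $\mathfrak k^+=\mathfrak h\oplus\mathbb RZ$ for a unit vector $Z\perp\mathfrak h$ that is central in $\mathfrak k^+$. Let $\mathfrak p=(\mathfrak k^-)^\perp$, the tangent space of $B_-$.

*Step 1: $Z\in\mathfrak p$.* The projection of $Z$ to $\mathfrak k^-$ is orthogonal to $\mathfrak h$ and fixed by $H$. If it were nonzero, (F3c) would give a $K^-$-invariant complex structure on $V_-$. Then $B_-$ would be orientable and of even codimension, contrary to assumption.

*Step 2: $k=2$, and the centralizer of $Z$ is $\mathfrak k^+$.* Up to a constant, the invariant form $\omega(X,Y)=\langle[Z,X],Y\rangle$ on $B_+$ is the curvature of the normal circle bundle $G/H\to B_+$.

If $\omega=0$, then $Z$ is central in $\mathfrak g$, so $\mathfrak k^++\mathfrak k^-=\mathfrak k^-+\mathbb RZ$ is a subalgebra. In mixed type this contradicts $(*)$. In even type Lemma 3 would make $B_-$ a circle, which is also impossible.

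So $\omega\neq0$. It is not exact, because $B_+$ has no nonzero invariant 1-forms. Thus the normal Euler class of $B_+$ is nonzero. This class is the restriction of the Poincaré dual $y\in H^2(M)$ of $B_+$. Hence $k=2$ and
$$\int_{B_+}y^{n-1}=\int_My^n\ne0.$$
So $\omega$ is nondegenerate, which proves Step 2.

*Step 3: $k_-\ge n$.* In mixed type, (1) gives $n=2b+1=k_-$.

In even type, write $k_-=2c$. Lemma 1 gives $\chi(B_+)=n$ and $\chi(B_-)=1$. So $K^-$ contains the normalizer of a maximal torus, and there is a homomorphism $W(G)\to K^-/K_0^-$ with kernel $W(K_0^-)$. The target is cyclic, being a quotient of $H/H_0\subset K^+/H_0\cong S^1$. Since $W(G)$ is generated by involutions, the image has order at most two. By (F2),
$$n\,|W(H_0)|=n\,|W(K^+)|=|W(G)|\le2\,|W(K_0^-)|=2c\,|W(H_0)|.$$

*Conclusion.* By Steps 1 and 2, $gH\mapsto\operatorname{Ad}_gZ$ is an immersion of the sphere $K^-/H$ into $S(\mathfrak p)$. By Step 3, $\dim\mathfrak p=2n-k_-\le k_-$. So $k_-=n\geq3$ and the immersion is a diffeomorphism.

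Thus $G/H$ is the unit tangent bundle of $B_-$, for the normal homogeneous metric. The group $K^+=\exp(\mathbb RZ)H$ is the stabilizer of an oriented geodesic. Since $B_-$ is odd-dimensional or non-orientable, (F4) shows that it is a round $S^n$ with $n$ odd, or a round $\mathbb{RP}^n$.

So $G$ acts through $SO(n+1)$, transitively on orthonormal pairs $(e_1,e_2)$. The groups $K^-,H,K^+$ are the stabilizers of
$$e_1,\ (e_1,e_2),\ e_1\wedge e_2\qquad\text{or of}\qquad\pm e_1,\ \pm(e_1,e_2),\ e_1\wedge e_2.$$
The first is the diagram of $Q_n$ along $e_1\wedge(e_0\cos t+e_2\sin t)$, where $G$ fixes $e_0$. The second is the diagram of $\mathbb{CP}^n$ along $[e_1\cos t+ie_2\sin t]$.

## 6. Mixed type with $n\ge2$ and $a\ge2$

This is the only remaining case. All the groups are connected, so we work with Lie algebras. By (1),
$$d\le\tfrac23(a+b).\tag{5}$$

### 6.1. The form of $\mathfrak g$

By (F3), write
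$$\mathfrak k^-=\mathfrak s\oplus\mathfrak n,\qquad\mathfrak h=\mathfrak s'\oplus\mathfrak n,\qquad\mathfrak k^+=\mathfrak l+\mathfrak h,$$
where $\mathfrak l$ is a simple ideal of $\mathfrak k^+$. The ideal $\mathfrak l'=\mathfrak l\cap\mathfrak h$ of $\mathfrak h$ is zero or simple, and $\mathfrak k^+\cong\mathfrak l\oplus\mathfrak h/\mathfrak l'$.

*The algebra $\mathfrak n$ acts faithfully on $V_+$.* Indeed, the kernel of this action is an ideal of both $\mathfrak k^\pm$. By Lemma 3 it is an ideal of $\mathfrak g$ contained in $\mathfrak h$, so it is zero.

Since $\mathfrak k^+$ has maximal rank, $\mathfrak l$ lies in a simple ideal $\mathfrak g_1$ of $\mathfrak g$. The subalgebra $\mathfrak g_1+\mathfrak k^-$ contains both $\mathfrak k^\pm$, so it equals $\mathfrak g$. Hence $\mathfrak g_1+\mathfrak s$ is a semisimple ideal that is transitive on $G/H$. By minimality, $\mathfrak g=\mathfrak g_1+\mathfrak s$. So $\mathfrak g$ is simple or has two simple ideals (compare [F]).

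### 6.2. Two simple ideals

Let $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$. Then $\mathfrak s$ projects isomorphically onto $\mathfrak g_2$. As $\mathfrak n$ commutes with $\mathfrak s$, it lies in $\mathfrak g_1$. Write $\mathfrak k^+=\mathfrak k_1\oplus\mathfrak k_2$ accordingly. Then $\mathfrak k_2$ is the projection of $\mathfrak s'$. The algebra $\mathfrak k_1$ is transitive on $S(V_+)$ with isotropy algebra $\mathfrak n$, so it acts faithfully.

Let $\phi:\mathfrak s\to\mathfrak g_1$ be the projection. We have $\phi(\mathfrak s)\not\subset\mathfrak k_1$, since otherwise $\mathfrak k^++\mathfrak k^-=\mathfrak k_1\oplus\mathfrak g_2$, contrary to $(*)$. So $\phi(\mathfrak s)\cong\mathfrak s$. It commutes with $\mathfrak n$, which has corank one in $\mathfrak g_1$. Hence $\mathfrak s=\mathfrak{su}(2)$ and $b=1$.

The line $\phi(\mathfrak s')\subset\mathfrak k_1$ commutes with $\mathfrak n$ and is not contained in it. By (F3c), $\mathfrak k_1$ preserves a complex structure on $V_+$. So it is $\mathfrak{su}(a)$ or $\mathfrak{sp}(a/2)$, possibly plus $\mathbb R$, and all entries of $D(\mathfrak n)$ are less than $a$. Now (2) reads
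$$D(\mathfrak g_1)\sqcup\{d\}=D(\mathfrak n)\sqcup\{a,a+1\}.$$
By (5), $d<a$ unless $d=a=2$, which would leave no $2$ in $D(\mathfrak g_1)$. So the two largest degrees of $\mathfrak g_1$ are $a$ and $a+1$. By the table, $\mathfrak g_1=\mathfrak{su}(a+1)$. Comparing ranks gives $\mathfrak k_1=\mathfrak u(a)$, so $\mathfrak n\cong\mathfrak u(a-1)$ and $d=1$.

### 6.3. Simple $\mathfrak g$

Compare the entries $1$ and $2$ on the two sides of (2). Since $a+b\geq3$, we find:

$(**)$ *The multiset $D(\mathfrak n)\sqcup\{a\}$ has no entry $\le2$ if $d\ge3$. It has exactly one, namely $d$, if $d\le2$.*

Either $\mathfrak l'\subset\mathfrak n$, or $\mathfrak l'$ is a simple ideal of $\mathfrak s'$.

**Suppose $\mathfrak l'\subset\mathfrak n$.** The multiset $D(\mathfrak l)=D(\mathfrak l')\sqcup\{a\}$ contains a $2$. So $(**)$ gives $d=2$ and $\mathfrak n=\mathfrak l'$. Hence
$$\mathfrak k^+\cong\mathfrak l\oplus\mathfrak s',\qquad\chi(B_+)=a+b,\qquad D(\mathfrak g)\sqcup\{2\}=D(\mathfrak s)\sqcup D(\mathfrak l)\sqcup\{a+b\}.$$
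Put $r=\operatorname{rk}\mathfrak g=\operatorname{rk}\mathfrak s+\operatorname{rk}\mathfrak l$. All degrees of $\mathfrak l$, including $a$, are at most $2\operatorname{rk}\mathfrak l$, and $b<2\operatorname{rk}\mathfrak s$. So all degrees of $\mathfrak g$ are less than $2r$, unless $(\mathfrak s,\mathfrak l)=(\mathfrak g_2,\mathfrak{su}(2))$. That exception gives $\{2,5,6\}$, which is not in the table. Thus $\mathfrak g$ has type $A_r$ or $D_r$.

In type $D_r$, (F2) gives $\chi(B_+)\ge2^{r-1}$ or $\chi(B_+)\geq2\binom rp$ with $0<p<r$. Both bounds are at least $2r$, whereas $a+b<2r$. So $\mathfrak g=\mathfrak{su}(r+1)$. Then $\mathfrak k^+$ has nonzero centre, so $b=1$ and $\mathfrak k^+=\mathfrak u(r)$. Finally $\chi(B_+)=r+1$ gives $r=a$.

**Suppose $\mathfrak l'$ is a simple ideal of $\mathfrak s'$.** By (F3) there are four possibilities.

| $\mathfrak l$ | $\mathfrak s$ | $(a,b)$ | $D(\mathfrak s)\sqcup\{a,a+b\}$ |
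|---|---|---|---|
| $\mathfrak{su}(3)$ | $\mathfrak{so}(5)$ | $(3,2)$ | $2,3,4,5$ |
| $\mathfrak{sp}(2)$ | $\mathfrak{so}(5)$ | $(4,2)$ | $2,4,4,6$ |
| $\mathfrak{su}(4)$ | $\mathfrak g_2$ | $(4,3)$ | $2,4,6,7$ |
| $\mathfrak{su}(5)$ | $\mathfrak{so}(7)$ | $(5,3)$ | $2,4,5,6,8$ |

The subalgebra $\mathfrak l'\oplus\mathfrak n\subset\mathfrak h$ acts faithfully on $V_+$, so $\operatorname{rk}\mathfrak n\le1$ by (F3b).

Let $d\le2$. By $(**)$, $D(\mathfrak n)=\{d\}$, so $D(\mathfrak g)$ is the last column. The third row belongs to no simple algebra. The second gives $D_4$, whose roots all have one length and so cannot include those of $\mathfrak{sp}(2)$. The first gives $\mathfrak g=\mathfrak{su}(5)$ and $\mathfrak k^+=\mathfrak s(\mathfrak u(2)\oplus\mathfrak u(3))$. The fourth gives $\mathfrak g=\mathfrak{so}(10)$ and $\mathfrak k^+=\mathfrak u(5)$. In both, $\mathfrak n=\mathbb R$ and $d=1$.

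Let $d\ge3$. Then $\mathfrak n=0$, and $D(\mathfrak g)$ is the last column with one entry $d$ removed. By (1) and $n\ge2$, this forces $d=4$, in the second or fourth row. The fourth leaves $\{2,5,6,8\}$, which is impossible. The second leaves $\{2,4,6\}$, with $\mathfrak k^+\cong\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$. The centralizer of $\mathfrak{so}(5)$ in $\mathfrak{so}(7)$ is abelian, so $\mathfrak g=\mathfrak{sp}(3)$.

### 6.4. Identifying the actions

We have found the following possibilities. The last two columns give the standard models and their orbits $B_+$.

| | $\mathfrak g$ | $\mathfrak k^+$ | $\mathfrak k^-$ | $k$ | Model | $B_+$ |
|---|---|---|---|---|---|---|
| 1 | $\mathfrak{su}(a+1)\oplus\mathfrak{su}(2)$ | $\mathfrak u(a)\oplus\mathbb R$ | $\mathfrak{su}(2)\oplus\mathfrak u(a-1)$ | 2 | $P(\mathbb C^{a+1}\otimes\mathbb C^2)$ | $\mathbb{CP}^a\times\mathbb{CP}^1$ |
| 2 | $\mathfrak{su}(a+1)$ | $\mathfrak u(a)$ | $\mathfrak{su}(2)\oplus\mathfrak{su}(a-1)$ | 4 | $\mathbb{HP}^a$; also $G_2/SO(4)$ if $a=2$ | $\mathbb{CP}^a$ |
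| 3 | $\mathfrak{su}(5)$ | $\mathfrak s(\mathfrak u(2)\oplus\mathfrak u(3))$ | $\mathfrak{sp}(2)\oplus\mathbb R$ | 2 | $P(\Lambda^2\mathbb C^5)$ | $\mathrm{Gr}_2(\mathbb C^5)$ |
| 4 | $\mathfrak{sp}(3)$ | $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$ | $\mathfrak{sp}(2)$ | 8 | $\mathbb{OP}^2$ | $\mathbb{HP}^2$ |
| 5 | $\mathfrak{so}(10)$ | $\mathfrak u(5)$ | $\mathfrak{so}(7)\oplus\mathbb R$ | 2 | $P(\mathbb C^{16})$, half-spin | $SO(10)/U(5)$ |

We now count diagrams. The embedding of $\mathfrak k^-=\mathfrak s\oplus\mathfrak n$ determines $\mathfrak h$ up to conjugation in $K^-$. So it suffices to find this embedding and then $\mathfrak k^+\supset\mathfrak h$.

1. The subalgebra $\phi(\mathfrak s)\oplus\mathfrak n$ has maximal rank in $\mathfrak{su}(a+1)$. So $\phi(\mathfrak s)$ is a $2\times2$ block and $\mathfrak n$ is its centralizer. The algebra $\mathfrak k_1$ is the stabilizer of a line invariant under $\mathfrak h$ but not under $\phi(\mathfrak s)$. There are two such lines.

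2. The algebra $\mathfrak k^+$ is the stabilizer of an $\mathfrak h$-invariant line. If $a\ge3$, then $\mathfrak n=\mathfrak l'$ is a standard block, $\mathfrak s$ is the complementary block, and there are two such lines. If $a=2$, then $\mathfrak s$ is $\mathfrak{su}(2)$ or $\mathfrak{so}(3)$ in $\mathfrak{su}(3)$. In either case $\mathfrak h$ has weights $\lambda,-\lambda,0$. The line of weight $0$ would give $\mathfrak h\subset\mathfrak l$, whereas $\mathfrak l'=0$. Again two lines remain.

3. Since $\mathfrak s$ has nonzero centralizer, it acts on $\mathbb C^5$ as $\mathbb C^4\oplus\mathbb C$, and $\mathfrak n$ is that centralizer. The algebra $\mathfrak k^+$ is the stabilizer of one of the two $\mathfrak h$-invariant planes.

4. Here $\mathfrak s$ is a standard block. The algebra $\mathfrak k^+$ is the stabilizer of a quaternionic line invariant under $\mathfrak h$ but not under $\mathfrak s$. There are two such lines.

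In rows 1–4, the two choices are exchanged by an element of $K^-$ that normalizes $H$.

5. The algebra $\mathfrak s'=\mathfrak{su}(4)\subset\mathfrak u(5)$ acts on $\mathbb R^{10}$ as $\mathbb C^4\oplus\mathbb R^2$. So $\mathfrak s$ acts as the spin representation plus $\mathbb R^2$, and $\mathfrak n=\mathfrak{so}(2)$. The algebra $\mathfrak k^+$ is the centralizer of an $\mathfrak h$-invariant orthogonal complex structure. Up to sign there are two, and a reflection of $\mathbb R^2$ exchanges them while preserving $\mathfrak h$ and $\mathfrak k^-$.

So each row gives at most one action up to equivalence, except that row 2 with $a=2$ gives at most two.

Each model is minimal and has cohomogeneity one, since $K^+$ is transitive on the normal sphere of the listed orbit. That orbit has codimension at least four and Euler characteristic $\chi(M)\ge3$. So each model satisfies the hypotheses of this section and falls in its own row. Finally, $\mathbb{HP}^2$ and $G_2/SO(4)$ are distinct, because $\pi_2(G_2/SO(4))=\mathbb Z_2$. The models therefore account for every diagram. This proves the theorem. ∎
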